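# Saturation Numbers Are Not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding the coefficient of $n$ in the saturation number $\mathrm{sat}(H,n)$, the fewest edges in a maximal $H$-free graph on $n$ vertices. This coefficient always lies between $0$ and $|H|$. Our main result is that no algorithm can find it, even approximately: for every computable $f(h)=o(h)$ it is impossible to determine it to within an additive error of $f(|H|)$. This holds for bipartite $H$ and for connected $H$. It also holds when the host is the complete balanced $m$-partite graph, for any fixed $m\ge3$, and we prove a similar result when the host is the blow-up $H[n]$. The approximation results use the undecidability theorem behind the disproof of the Aldous–Lyons conjecture. For the exact coefficient we need only a classical theorem on Wang tiles.

## 1. Introduction

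For the Turán problem there is a single formula covering all forbidden graphs. By the Erdős–Stone theorem [8], the coefficient of $n^2$ in the maximum size of an $H$-free graph depends only on the chromatic number of $H$.

The complementary minimisation problem has no known formula of this kind. A graph is *$H$-saturated* if it is $H$-free and adding any new edge creates a copy of $H$. The saturation number $\mathrm{sat}(H,n)$ is the least number of edges in such a graph on $n$ vertices. Erdős, Hajnal and Moon [7] determined it for cliques. Kászonyi and Tuza [14] showed that it is always linear, with $\mathrm{sat}(H,n)\le |H|n$, and Tuza [17] conjectured that $\mathrm{sat}(H,n)/n$ converges. The coefficient of $n$ has been found for many particular classes, recently for long even cycles [15], and there are general lower bounds in terms of the local structure of $H$ [5]. See [9] for a survey.

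One can also work inside a host graph $J$, writing $\mathrm{sat}(H,J)$ for the fewest edges in a maximal $H$-free spanning subgraph of $J$. Let $J[n]$ denote the blow-up of $J$ with parts of size $n$. Ferrara, Jacobson, Pfender and Wenger [10] studied triangles in $K_m[n]$. Roberts [16] proposed taking the host to be $H[n]$. He proved that $\mathrm{sat}(K_4,K_4[n])=18n-21$ for large $n$, and found the order of growth for every $H$ when only partite copies are forbidden. Girão, Kittipassorn and Popielarz [11] then showed that the coefficient of $n$ in $\mathrm{sat}(K_r,K_m[n])$ is the solution of a finite optimisation problem.

In this paper we show that no formula, finite optimisation problem or other algorithm gives the coefficient for all $H$. Our main result, Theorem 1, is that $\mathrm{sat}(H,n)/n$ cannot be computed to within any computable additive error that is $o(|H|)$, although an error of $|H|$ is trivially achievable. The same holds in $K_m[n]$ for every fixed $m\ge3$. Theorem 10 gives a corresponding statement for the host $H[n]$, with all copies of $H$ forbidden. Our method does not cover the variant in which only partite copies are forbidden.

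We know of no earlier undecidability result for saturation numbers. Elsewhere in extremal graph theory, Hatami and Norine [13] proved undecidability for inequalities between homomorphism densities, and Csóka [6] did so for the local statistics of bounded degree graphs. Theorem 1 uses the much stronger result on local statistics due to Bowen, Chapman, Lubotzky and Vidick [3] and Bowen, Chapman and Vidick [4]. Theorem 9 shows that the exact coefficient is uncomputable using only the theorem of Gurevich and Koryakov [12], which strengthens Berger's theorem on Wang tiles [1].

Our task is to make one forbidden subgraph enforce an arbitrary local rule, when nothing bounds the degrees and there are no labels. The components of our $H$ are blow-ups of the balls that the rule allows, each with one pendant edge. A regular graph obeying the rule is then essentially saturated, for the same reason that regular graphs are saturated for stars [14]. Conversely, vertices that disobey the rule must be linked to each other through vertices of high degree, and this costs edges. Counting arguments of this sort appear in [5, 11, 16].

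**Notation.** We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N(v)$ and $\deg(v)$ for the neighbourhood and degree of $v$. The *$r$-ball* at $v$ is the graph, rooted at $v$, consisting of $v$ and all edges with an end at distance less than $r$ from $v$. Terms $O(1)$ may depend on everything except $n$. An algorithm *distinguishes* two cases if it halts with the correct answer whenever one of them holds.

**Organisation.** Section 2 proves Theorem 1, assuming a lemma about cubic graphs which we prove in Section 3. Section 4 treats exact values and Section 5 treats the host $H[n]$. We give some remarks and open problems in Section 6.

## 2. Saturation Numbers Cannot Be Approximated

**Theorem 1.** *Let $f$ be a computable function on the positive integers, with positive integer values and $f(h)=o(h)$. No algorithm, given a graph $H$ and an integer $x$, distinguishes the following cases.*

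*(a) $\mathrm{sat}(H,n)\le xn$ for all large $n$.*

*(b) $\mathrm{sat}(H,n)\ge (x+f(|H|))n$ for all large $n$.*

*This remains true if $H$ is required to be bipartite, and also if $H$ is required to be connected. For every fixed $m\ge3$ it is true for bipartite $H$ with $\mathrm{sat}(H,K_m[n])$ in place of $\mathrm{sat}(H,n)$.*

A *rule* consists of an integer $\rho\ge2$ and a finite set $\mathcal A$ of rooted graphs. Each $A\in\mathcal A$ must be the $(\rho+1)$-ball at a vertex of a cubic bipartite graph in which no two vertices have the same neighbourhood. A vertex of $A$ is *inner* if it is at distance at most $\rho$ from the root. Thus every edge of $A$ has an inner end, and the inner vertices have degree $3$ and distinct neighbourhoods. Also $|A|\ge7$.

The rule is *satisfiable* if some non-empty finite cubic bipartite graph has all its $(\rho+1)$-balls in $\mathcal A$, up to isomorphism. A vertex of an arbitrary graph is *valid* if its $\rho$-ball is isomorphic to the $\rho$-ball at the root of a member of $\mathcal A$. The *defect* of the rule is the infimum, over all non-empty finite graphs of maximum degree at most $3$, of the proportion of invalid vertices.

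**Lemma 2.** *There is an algorithm which, given a Turing machine, outputs a rule and a rational $\beta_0>0$. If the machine halts then the rule is satisfiable. Otherwise the rule has defect at least $\beta_0$.*

We prove Lemma 2 in Section 3. We first construct the graph $H$.

Fix a rule with $\mathcal A\ne\emptyset$ and defect $\beta$. We treat the two kinds of host together. Either $J=K_m[n]$ and $N=(m-1)n$, or $J=K_n$ and $N=n$. In the second case we regard each vertex as a part, and put $m=3$ in all constants. Let $t\ge100m$ be an even integer.

For $A\in\mathcal A$, form $F_A$ by replacing the vertices of $A$ with independent sets, called *clusters*, and the edges with complete bipartite graphs. The three neighbours of the root receive clusters of size $t$, and all other vertices receive clusters of size $t-1$. Choose one vertex in the cluster of the root and call it the *centre*. It has degree $3t$. Let $F_A^+$ be $F_A$ with a pendant edge attached at the centre.

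Let $H=H(\mathcal A,t)$ be the disjoint union of two copies of $F_A^+$ for each $A\in\mathcal A$. Placing the two copies opposite ways round gives a bipartition of $H$ with sides of equal size $h$, and with pendant vertices on both sides. Note that $|H|\ge14(t-1)>12t+1$, and that $|H|$ is a linear function of $t$.

**Proposition 3.** *If the rule is satisfiable then $\mathrm{sat}(H,J)\le\frac32tN+O(1)$.*

*Proof.* Let $B$ be a cubic bipartite graph satisfying the rule. Consider a graph $G$ which is the disjoint union of some copies of $B[t]$, a graph $C=K_{h,h-1}$, and some isolated vertices. Write $G_0$ for the union of the copies of $B[t]$. We make three observations.

1. *$G$ is $H$-free.* Each component of $H$ has a vertex of degree $3t+1$, while $G_0$ is $3t$-regular. So a copy of $H$ would lie in $C$, which has only $|H|-1$ vertices.

2. *Adding any new edge $xy$ with $x\in G_0$ creates a copy of $H$.* For some $A\in\mathcal A$ there is a copy of $F_A$ in $G_0$ with centre $x$. We can choose it to avoid $y$, because $y\notin N(x)$ and every cluster outside $N(x)$ has a vertex to spare. With $xy$ this gives $F_A^+$. The rest of $H$ has at most $h-2$ vertices on each side, so it fits in $C-y$.

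3. *Adding an edge from the larger side of $C$ to an isolated vertex creates a copy of $H$.* We use the new edge as a pendant edge and place the rest of $H$ in $C$.

If $J=K_n$, choose $G$ with $O(1)$ vertices outside $G_0$, and add edges until it is saturated. By the second observation only $O(1)$ edges are added.

Now let $J=K_m[n]$ have parts $V_1,\dots,V_m$. Put the larger side of $C$ in $V_1$ and the smaller side in $V_m$. Let $b$ be the size of each side of $B[t]$. For each $i<m$, split the remaining vertices of $V_i$ into blocks of size $b$, filling up the last block with unused vertices of $V_m$.

Pair each of these last blocks with a block contained in $V_{i'}$ for some $i'\notin\{i,m\}$. Since $m-1\ge2$ and the parts contain the same number of blocks up to $O(1)$, all but $O(1)$ of the other blocks can be paired with blocks from different parts. Pair those that remain with new blocks taken from $V_m$. Place a copy of $B[t]$ between the two blocks of each pair.

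All isolated vertices now lie in $V_m$, so the three observations show that $G$ is saturated in $J$. It has $\frac32tN+O(1)$ edges. ∎

For the lower bound we use only a weak consequence of saturation. Call a spanning subgraph $G$ of $J$ *locally saturated* if it has the following property: whenever $xy\in E(J)\setminus E(G)$ and $\deg(x),\deg(y)\le12t$, the edge $xy$ lies in a copy of some $F_A^+$ in $G+xy$. Every $H$-saturated subgraph of $J$ is locally saturated.

**Proposition 4.** *Let $c=302^{-\rho-4}/m$. Every locally saturated $G\subseteq J$ satisfies*
$$e(G)\ge\left(\tfrac32+c\beta\right)tN-O(1).$$

It is important that $c$ does not depend on $t$.

*Proof.* Call a vertex of $G$

- a *centre* if it is the centre of a copy of some $F_A$ in $G$;
- a *hub* if its degree is greater than $12t$;
- *small* if its degree is less than $3t-4$;
- *loose* if it is neither a centre nor a hub, and it is adjacent to fewer than $t-2$ hubs.

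Centres have degree at least $3t$.

**Claim 5.** *Some part contains all but $O(1)$ of the small vertices, and some part contains all but $O(1)$ of the loose vertices.*

*Proof.* Let $x$ and $y$ be non-adjacent vertices in different parts, neither of which is a centre or a hub. Then $xy$ lies in a copy of some $F_A^+$ in $G+xy$. It is not the pendant edge, since otherwise $x$ or $y$ would be a centre. So it joins two clusters, one of which is inner. Therefore $x$ or $y$ has degree at least $3(t-1)-1$ in $G$. Moreover, there are $t-2$ neighbours of $x$ and $t-2$ neighbours of $y$ which are completely joined to each other in $G$.

It follows that two small vertices in different parts are adjacent. It also follows that two loose vertices in different parts are joined by a path of length at most $3$ containing no hub. Only $O(1)$ vertices can be reached from a given vertex by such paths, which proves the claim. ∎

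Give each vertex a charge equal to its degree, and let every hub pass charge $\frac12$ to each of its neighbours. The total charge is $2e(G)$, and every vertex keeps at least half of its degree.

Suppose first that $J=K_m[n]$ and that the two parts in Claim 5 are different. Say the part for the small vertices is $V_1$. All but $O(1)$ vertices outside $V_1$ have charge at least $3t-4$. All but $O(1)$ vertices of $V_1$ are not loose, and so have charge at least $\frac32(t-2)$. Since $t\ge100m$,
$$2e(G)\ge(3t-4)N+\tfrac32(t-2)n-O(1)\ge3tN+tn-O(1),$$
which is more than we need.

In every other case there is a set $V$ of $N$ vertices containing only $O(1)$ small or loose vertices. Let $L_0$ be the set of centres in $V$ of degree at most $3.01t$. Ignoring the small and loose vertices of $V$, the charge of a vertex $x$ is at least

- $3t$, if $x\in L_0$;
- $\frac12\deg(x)$, if $x\notin V$;
- $\frac12\deg(x)\ge3t+\frac14\deg(x)$, if $x\in V$ is a hub;
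- $\deg(x)\ge3t+\frac1{301}\deg(x)$, if $x\in V$ and $3.01t<\deg(x)\le12t$;
- $3t-4+\frac12(t-2)\ge3t+\frac14t$, if $x\in V\setminus L_0$ and $\deg(x)\le3.01t$.

Define $L_{i+1}$ to be the set of vertices of $L_i$ with at most $t/100$ neighbours outside $L_i$. Put $S_i=\sum_{x\notin L_i}\deg(x)$, where the sum includes the vertices outside $V$. The list above gives
$$2e(G)\ge3tN+\tfrac1{400}S_0-O(1).\tag{1}$$
There are at most $100S_i/t$ vertices in $L_i\setminus L_{i+1}$, each of degree at most $3.01t$. Hence $S_{i+1}\le302S_i$.

We postpone the proof of the following claim.

**Claim 6.** $|V\setminus L_{\rho+2}|\ge\beta N/3$.

All but $O(1)$ vertices of $V$ have degree at least $2t$, so Claim 6 gives $S_{\rho+2}\ge\frac23\beta tN-O(1)$. Therefore $S_0\ge302^{-\rho-2}\cdot\frac23\beta tN-O(1)$, and the proposition follows from (1).

*Proof of Claim 6.* We recover from $G$ a graph of maximum degree at most $3$ in which every vertex of $L_{\rho+2}$ gives rise to a valid vertex.

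For each $x\in L_0$ fix a copy of some $F_A$ with centre $x$. We refer to its clusters as the clusters of $x$. Let $P_x$ be the cluster containing $x$, and let $Q_x$ be the union of the three clusters adjacent to $P_x$. For vertices $y$ and $z$ put $\partial(y,z)=|N(y)\triangle N(z)|$. This satisfies the triangle inequality. We need three facts.

**(i)** If $y\in L_0$ lies in an inner cluster of $x$, then $N(y)$ consists of the three adjacent clusters and at most $t/100+3\le t/50$ further vertices. Suppose that $y,z\in L_0$ both lie in inner clusters of $x$. If they lie in the same cluster, then $\partial(y,z)\le t/25$. Otherwise, as inner vertices of $A$ have distinct neighbourhoods, $\partial(y,z)\ge2(t-1)-t/25>t$.

**(ii)** If $x\in L_j$ and $1\le i\le j$, then each cluster of $x$ at distance $i$ from $P_x$ has at most $t/100$ vertices outside $L_{j-i}$. This follows by induction on $i$, since the cluster lies in the neighbourhood of a vertex of $L_{j-i+1}$. For the same reason, if $j\ge2$ then $P_x$ has at most $t/100$ vertices outside $L_{j-2}$.

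**(iii)** If $x\in L_1$, then at most $t/25$ vertices $y\in L_0\setminus P_x$ satisfy $\partial(x,y)\le t$. Indeed, by (i) such a $y$ lies in no inner cluster of $x$. It is adjacent to at least $2t$ vertices of $Q_x$, and so by (ii) to at least $1.5t$ vertices of $Q_x\cap L_0$. By (i), each vertex of $Q_x\cap L_0$ has at most $t/50$ neighbours outside the inner clusters. Hence there are at most $3t\cdot(t/50)/(1.5t)=t/25$ such vertices $y$.

Suppose now that $x,y\in L_2$ and $\partial(x,y)\le t/2$. By (ii), the set $P_y\cap L_0$ has more than $t/25$ vertices. By (i), each of them is within $\partial$-distance $t$ of $x$. By (iii), one of them lies in $P_x$, and then (i) gives $\partial(x,y)\le2t/25$. Consequently the relation $\partial(x,y)\le t/2$ is an equivalence relation on $L_2$. By (iii), each class has at most $1.04t$ vertices.

Let $B$ be the graph whose vertices are the classes of size at least $0.9t$. Two distinct classes are adjacent in $B$ if $G$ has at least $0.9t^2$ edges between them. The degrees in a class sum to at most $1.04\cdot3.01t^2<3.6t^2$, so $B$ has maximum degree at most $3$.

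Take $x\in L_{\rho+2}$, and let its copy be of $F_A$. By (ii), the cluster of each inner vertex $a$ of $A$ has at least $0.98t$ vertices in $L_2$. By (i) these lie in a single class $C_a$, and different inner vertices give different classes. If $a$ and $a'$ are adjacent inner vertices, there are at least $(0.98t)^2>0.9t^2$ edges between $C_a$ and $C_{a'}$.

So if $a$ is at distance less than $\rho$ from the root, its three neighbours in $A$ give three neighbours of $C_a$ in $B$, and $C_a$ can have no others. The $\rho$-ball of $B$ at the class of $x$ is therefore isomorphic to the $\rho$-ball at the root of $A$. That is, the class of $x$ is a valid vertex of $B$.

Let $R=|V\setminus L_{\rho+2}|$. Since $\beta\le1$, we may assume that $R\le N/2$. Then $B$ has at least $N/(2.08t)$ vertices, and at most $R/(0.9t)$ of them are invalid. Hence $\beta\le3R/N$. ∎

This completes the proof of Proposition 4. ∎

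*Proof of Theorem 1.* We show that such an algorithm would solve the halting problem. Given a Turing machine, compute the rule and $\beta_0$ from Lemma 2. If $\mathcal A$ is empty, the rule is not satisfiable and the machine does not halt. Otherwise search for an even $t\ge100m$ such that $H=H(\mathcal A,t)$ satisfies
$$c\beta_0t>f(|H|)+f(|H|+1)+3.$$
The search terminates, because $|H|$ is linear in $t$ and $f(h)=o(h)$.

Put $x=\frac32t+2$ for the host $K_n$, and $x=\frac32t(m-1)+2$ for the host $K_m[n]$. If the machine halts, then (a) holds by Proposition 3. If it does not, then (b) holds by Proposition 4. This proves the statements for bipartite graphs.

For connected graphs, let $H^*$ be $H$ together with a new vertex adjacent to all others, and take $x=\frac32t+2$. Deleting any one vertex of $H^*$ leaves a graph containing $H$. So, as in [14], adding a universal vertex to an $H$-saturated graph gives an $H^*$-saturated graph. If the machine halts, then
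$$\mathrm{sat}(H^*,n)\le\left(\tfrac32t+1\right)n+O(1),$$
and (a) holds.

The universal vertex of $H^*$ has degree $|H|>12t+1$. Its role therefore cannot be played by an end of a new edge joining two vertices of degree at most $12t$. Thus every $H^*$-saturated graph is locally saturated. If the machine does not halt, Proposition 4 gives (b). ∎

## 3. Encoding Permutations in Cubic Graphs

In this section we prove Lemma 2.

A *test* consists of an integer $k\ge2$, a finite set $W$ of words in the free group on $k$ generators, and a family $\mathcal D$ of subsets of $W$. An *action* is a non-empty finite set $X$ with permutations $\pi_1,\dots,\pi_k$. A point $x\in X$ *passes* if $\{w\in W:wx=x\}\in\mathcal D$, and *fails* otherwise. The test is *satisfiable* if there is an action in which every point passes. Its *defect* is the infimum, over all actions, of the proportion of failing points.

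**Theorem 7** (Bowen, Chapman, Lubotzky and Vidick [3]; Bowen, Chapman and Vidick [4]). *There is an algorithm which, given a Turing machine, outputs a test and a rational $\lambda_0>0$. If the machine halts then the test is satisfiable. Otherwise the test has defect at least $\lambda_0$.*

In [3], a subgroup test is a probability distribution on finitely many pairs $(W,\mathcal D)$, called challenges. It is shown there, using [4], that the subgroup test of a halting machine has a perfect finitely described strategy, while that of a non-halting machine has sofic value at most $1-\lambda_0$. The form above is obtained by requiring a point to pass all challenges in the support of the distribution.

Lemma 2 follows from Theorem 7 and the next lemma, which replaces labelled edges by gadgets in the usual way.

**Lemma 8.** *Given a test, one can compute a rule and a rational $\gamma>0$ with the following properties. If the test is satisfiable then so is the rule. If the test has defect $\lambda$ then the rule has defect at least $\gamma\lambda$.*

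*Proof.* A *bead* is the $3$-dimensional cube with one edge removed, and its *ends* are its two vertices of degree $2$. A *$j$-chain* from $u$ to $v$ consists of $j$ disjoint beads, with ends $p_1,q_1,\dots,p_j,q_j$, together with the edges $up_1,q_1p_2,\ldots,q_{j-1}p_j,q_jv$.

Given an action $X$, we build a graph $B(X)$ as follows.

- For each $x\in X$ take $2k$ *junctions* $(x,1),\dots,(x,2k)$.
- For $1\le j\le2k$, join $(x,j)$ to $(x,j+1)$ by a $j$-chain, where $(x,2k+1)$ means $(x,1)$. These chains and junctions form the *ring* of $x$.
- For $1\le i\le k$, add a *direct edge* from $(x,2i-1)$ to $(\pi_ix,2i)$.

The graph $B(X)$ is cubic. It is bipartite, with the junctions divided according to the parity of $j$.

Every edge of a bead lies on a $4$-cycle. No other edge does, because a cycle through such an edge must traverse a whole chain. The cube contains no $K_{2,3}$, so neither does $B(X)$, and hence no two vertices have the same neighbourhood.

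It also follows that the structure can be recognised locally. The junctions are the vertices on no $4$-cycle, and the direct edges are the edges between junctions. The junctions $(x,1)$, which we call *bases*, are those meeting both a $1$-chain and a $2k$-chain. One travels from the base $(x,1)$ to the base $(\pi_ix,1)$ by the following route:

$(*_i)$ follow chains with $1,2,\dots,2i-2$ beads, then a direct edge, and then chains with $2i-1,\dots,2,1$ beads.

Let $z$ be the number of vertices in a ring. The route $(*_i)$ stays within distance $2z$ of each of its ends, and either end determines the other.

Let $\ell$ be the greatest length of a word in $W$, and put $\rho=2z(\ell+2)$. Let $\mathcal A$ be the set of isomorphism types of $(\rho+1)$-balls at vertices in the ring of a passing point, over all actions.

This set is computable. Given a point $x$, restrict the permutations to the points reachable from $x$ by words of length at most $\rho+2$, and extend the resulting partial injections to permutations of that set. This changes neither the balls in question nor whether $x$ passes. So it suffices to examine actions with at most $(2k+1)^{\rho+2}$ points.

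If every point of $X$ passes, then $B(X)$ shows that the rule is satisfiable.

Now let $B$ be any non-empty graph of maximum degree at most $3$, in which a proportion $\beta'$ of the vertices are invalid. Define junctions, direct edges and bases in $B$ by the local descriptions above, and let $Y$ be the set of valid bases. For $v,v'\in Y$, put $\pi_iv=v'$ if the route $(*_i)$ leads from $v$ to $v'$. Since $v$ and $v'$ are valid, this defines partial injections of $Y$. Extend them arbitrarily to permutations.

Call a vertex *deep* if every vertex within distance $\rho$ of it is valid. Suppose that $v\in Y$ is deep. Its $\rho$-ball is that of the base of a passing point $x$ in some action. When a word of $W$ is applied to $v$, all the bases visited lie within distance $2z\ell$ of $v$, and so belong to $Y$. The word therefore fixes $v$ if and only if it fixes $x$. Hence $v$ passes.

A $\rho$-ball has at most $b=3^{\rho+1}$ vertices, so at most $b\beta'|B|$ vertices are not deep. Every deep vertex is within distance $\rho$ of a member of $Y$. If $b\beta'\le\frac12$, it follows that $|Y|\ge|B|/(2b)$. At most $b\beta'|B|$ points of $Y$ fail, so $\lambda\le2b^2\beta'$. This inequality is trivial if $b\beta'>\frac12$. We may therefore take $\gamma=1/(2b^2)$. ∎

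## 4. Exact Values and Wang Tiles

Theorem 7 is a deep result. If we ask only about the exact coefficient of $n$, we can do without it.

**Theorem 9.** *No algorithm, given a bipartite graph $H$ and an integer $x$, distinguishes the case*
$$\mathrm{sat}(H,n)=xn+O(1)$$
*from the case*
$$\liminf_{n\to\infty}\mathrm{sat}(H,n)/n>x.$$
*The same holds for $\mathrm{sat}(H,K_m[n])$ for every fixed $m\ge3$.*

*Proof.* A Wang tile is a unit square with coloured sides. A tiling places translates of the given tiles on the square grid so that touching sides have the same colour. Gurevich and Koryakov [12] proved that no algorithm distinguishes finite tile sets admitting a doubly periodic tiling of the plane from those admitting no tiling of the plane.

Given a non-empty tile set, take generators $a$ and $b$, and a generator $g_\tau$ for each tile $\tau$. Say that a point *carries* $\tau$ if $g_\tau$ moves it. Let a point $y$ pass if

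- $aby=bay$;
- each of $y$, $ay$ and $by$ carries exactly one tile;
- the tile at $ay$ fits to the right of the tile at $y$, and the tile at $by$ fits above it.

These conditions depend only on which of the words $a^{-1}b^{-1}ab$, $g_\tau$, $a^{-1}g_\tau a$ and $b^{-1}g_\tau b$ fix $y$. So they define a test.

A doubly periodic tiling gives a tiling of a finite torus. Take two copies of this torus and let $a$ and $b$ act by unit translations. Let $g_\tau$ swap the two copies of each square occupied by $\tau$ and fix all other points. Then every point passes, so the test is satisfiable.

Suppose instead that the test has defect zero. For any $s$, take an action in which the proportion of failing points is less than $(s+1)^{-2}$. There is then a point $y$ such that $a^ib^jy$ passes for all $0\le i,j\le s$. Induction on $i$ gives $b\,a^ib^jy=a^ib^{j+1}y$ in this range, so the tiles carried by these points tile a square of side $s+1$. By compactness the plane can be tiled. Thus a tile set with no tiling gives a test of positive defect.

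Apply Lemma 8. If the resulting set $\mathcal A$ is empty, there is no periodic tiling. Otherwise take $H=H(\mathcal A,100m)$, and let $x$ be the integer $\frac32tN/n$ with $t=100m$. By Propositions 3 and 4, the first case of the theorem holds if there is a periodic tiling, and the second holds if there is no tiling. ∎

## 5. Saturation in Blow-ups

We now take the host to be the blow-up of the forbidden graph, as in [16], and forbid all copies of that graph.

**Theorem 10.** *No algorithm, given a graph $H$ and an integer $x$, distinguishes the case that $\mathrm{sat}(H,H[n])\le xn$ for all large $n$ from the case that $\mathrm{sat}(H,H[n])\ge(x+|H|)n$ for all large $n$.*

We need the following lemma, which adapts the proof of linearity in [14].

**Lemma 11.** *Let $H$ be a bipartite graph on $w$ vertices with no isolated vertices. For large $n$, the host $H[n]$ has a spanning subgraph with at most $2w^4n$ edges which is maximal subject to containing no copy of any component of $H$.*

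*Proof.* For each ordered pair $(U,U')$ of adjacent parts, reserve $w$ vertices of $U$, using disjoint sets for different pairs. The *star* of such a vertex consists of its edges to all unreserved vertices of $U'$.

Choose a maximal set of stars whose union contains no component of $H$. For each pair $(U,U')$ some star is not chosen, because $K_{w,w}$ contains $H$. Extend the union to a maximal subgraph $G$ containing no component of $H$.

Suppose that an unreserved vertex $v\in U$ has $w$ unreserved neighbours in $U'$. Adding an unchosen star for $(U,U')$ to the chosen stars creates a component of $H$. In a union of stars, the unreserved vertices of any one part are interchangeable. So we may assume that this copy avoids $v$, and that its unreserved vertices in $U'$ are neighbours of $v$. Replacing the centre of the new star by $v$ gives a component of $H$ in $G$, a contradiction.

Hence $G$ has at most $w^3n$ edges between unreserved vertices. There are at most $w^3$ reserved vertices, and they meet at most $w^4n$ edges. ∎

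*Proof of Theorem 10.* Given a Turing machine, compute the rule and $\beta_0$ from Lemma 2. As before we may assume that $\mathcal A\ne\emptyset$. Take $m=3$, and choose an even $t\ge300$ with $c\beta_0t\ge4$. Let $H=H(\mathcal A,t)$, $w=|H|=2h$ and $a=w^4$.

Let $H'$ be the disjoint union of $H$ and $K_{a,a,a}$, and put $x=3ta+3a$. The host $H'[n]$ is the disjoint union of $K_3[an]$ and $H[n]$.

Suppose that the machine does not halt, and let $G$ be $H'$-saturated in $H'[n]$. The vertices of $K_{a,a,a}$ have degree $2a>12t+1$, so the restriction of $G$ to $K_3[an]$ is locally saturated. Proposition 4, with $N=2an$, gives
$$e(G)\ge(3ta+8a)n-O(1).$$
This is at least $(x+|H'|)n$ for large $n$, since $|H'|=3a+w$.

Suppose that the machine halts. In $H[n]$ use the graph from Lemma 11. In $K_3[an]$ use the construction of Proposition 3, but replace $C$ by the complete tripartite graph $C'$ with $a+h-1$, $a+h-1$ and $a+1$ vertices in $V_1$, $V_2$ and $V_3$ respectively.

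No component of $H'$ occurs outside $C'$, and $|C'|=|H'|-1$. So the resulting graph is $H'$-free.

For any component $F$ of $H$ and any vertex $y$, the graph $H'-F$ fits in $C'-y$. It follows as before that a new edge meeting $G_0$ creates a copy of $H'$. By the maximality in Lemma 11, so does a new edge in $H[n]$.

Every other missing edge joins an isolated vertex of $V_3$ to a vertex $v$ of $C'$, and by symmetry we may assume that $v\in V_1$. Use this edge as a pendant edge of $H$. The side of $H$ containing $v$ can be placed with $h-1$ vertices in $C'\cap V_1$ and one in $C'\cap V_3$. The remaining $h-1$ vertices of the other side go in $C'\cap V_2$. What is left of $C'$ is a $K_{a,a,a}$, so we obtain a copy of $H'$.

The graph is therefore saturated, and it has at most $3tan+2w^4n+O(1)\le xn$ edges for large $n$. An algorithm as in the theorem, applied to $H'$ and $x$, would thus solve the halting problem. ∎

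## 6. Concluding Remarks

The proof of Theorem 1 also limits what can be proved about saturation numbers. Take any recursively axiomatised theory which proves only true statements of arithmetic. Then there are $H$ and $x$ for which (b) is true but the theory cannot refute (a). Otherwise we could decide whether a machine halts by running it while searching for a refutation.

It would be interesting to know whether similar results hold for the partite saturation number of [16], where only copies of $H$ with one vertex in each part of $H[n]$ are forbidden. Our construction relies on the fact that a graph of small maximum degree is $H$-free and that raising one degree creates $H$. In the partite problem a vertex can always be duplicated without creating a forbidden copy, so a different mechanism would be needed. Our results also say nothing about individual values such as $\mathrm{sat}(K_r,K_r[n])$.

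We have not treated the bipartite host $K_2[n]$. In a multipartite host the vertices of one part need not be centres, and when there are only two parts this leaves the other part too much freedom for our argument.

Two further questions seem natural. The gap in Theorem 1 is additive. Is there an absolute constant $\varepsilon>0$ such that $\liminf\mathrm{sat}(H,n)/n$ cannot be approximated to within a factor of $1+\varepsilon$? And is there a single graph $H$ for which this quantity is an uncomputable real number?

## References

[1] R. Berger, *The undecidability of the domino problem*, Mem. Amer. Math. Soc. 66 (1966).

[2] D. Aldous and R. Lyons, *Processes on unimodular random networks*, Electron. J. Probab. 12 (2007), 1454–1508.

[3] L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, *The Aldous–Lyons Conjecture I: Subgroup Tests*, arXiv:2408.00110.

[4] L. Bowen, M. Chapman and T. Vidick, *The Aldous–Lyons Conjecture II: Undecidability*, arXiv:2501.00173.

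[5] A. Cameron and G. J. Puleo, *A lower bound on the saturation number, and graphs for which it is sharp*, Discrete Math. 345 (2022), 112867.

[6] E. Csóka, *An undecidability result on limits of sparse graphs*, Electron. J. Combin. 19(2) (2012).

[7] P. Erdős, A. Hajnal and J. W. Moon, *A problem in graph theory*, Amer. Math. Monthly 71 (1964), 1107–1110.

[8] P. Erdős and A. H. Stone, *On the structure of linear graphs*, Bull. Amer. Math. Soc. 52 (1946), 1087–1091.

[9] B. L. Currie, J. R. Faudree, R. J. Faudree and J. R. Schmitt, *A survey of minimum saturated graphs*, Electron. J. Combin., Dynamic Survey DS19 (2021).

[10] M. Ferrara, M. S. Jacobson, F. Pfender and P. S. Wenger, *Graph saturation in multipartite graphs*, J. Comb. 7 (2016), 1–19.

[11] A. Girão, T. Kittipassorn and K. Popielarz, *Partite saturation of complete graphs*, SIAM J. Discrete Math. 33 (2019), 2346–2359.

[12] Yu. Sh. Gurevich and I. O. Koryakov, *Remarks on Berger's paper on the domino problem*, Siberian Math. J. 13 (1972), 319–321.

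[13] H. Hatami and S. Norine, *Undecidability of linear inequalities in graph homomorphism densities*, J. Amer. Math. Soc. 24 (2011), 547–565.

[14] L. Kászonyi and Zs. Tuza, *Saturated graphs with minimal number of edges*, J. Graph Theory 10 (1986), 203–210.

[15] A. Mohammadian, M. Poursoltani and B. Tayfeh-Rezaie, *On saturation numbers of complete multipartite graphs and even cycles*, arXiv:2506.09767.

[16] B. Roberts, *Partite saturation problems*, J. Graph Theory 85 (2017), 429–445.

[17] Zs. Tuza, *Extremal problems on saturated graphs and hypergraphs*, Ars Combin. 25B (1988), 105–113.
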